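# Weights of Markov traces at all parameters, and positive traces on the affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orellana computed the weights of a family of Markov traces on semisimple Hecke algebras of type B. Geck, Iancu and Malle extended this to semisimple cyclotomic Hecke algebras. We remove the semisimplicity hypothesis. For every Markov trace on a cyclotomic Hecke algebra with $q\neq1$, in any rank and characteristic, we decide whether it is a linear combination of irreducible characters, and we compute the coefficients when it is. We then classify all positive traces on the infinite affine Hecke algebra for $|q|=1$, $q\neq\pm1$. The extremal ones are automatically Markov traces.

## 1. Introduction

### 1.1 Setting

Let $K$ be an algebraically closed field. Let $q\in K\setminus\{0,1\}$ have multiplicative order $\ell\le\infty$, and put $\epsilon=q-1$. The affine Hecke algebra $\hat H_n$ is generated by $T_1,\dots,T_{n-1}$ and $X_1^{\pm1}$. The $T_i$ satisfy the braid relations, and

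$$T_i^2=\epsilon T_i+q,\qquad X_1T_1X_1T_1=T_1X_1T_1X_1,\qquad X_1T_i=T_iX_1\quad(i>1).$$

The elements $X_1$ and $X_{i+1}=q^{-1}T_iX_iT_i$ commute with each other.

Fix any monic $f\in K[u]$ of degree $r\ge1$ with $f(0)\ne0$. The cyclotomic Hecke algebras $H_n=\hat H_n/(f(X_1))$ are finite-dimensional and form a tower $K=H_0\subset H_1\subset\cdots$, with union $H_\infty$. Type B is the case $f=(u-Q)(u+1)$.

Fix $z\in K$ and put $\kappa=z/\epsilon$. A *Markov trace* is a trace $\tau$ on $H_\infty$ with $\tau(hT_n)=z\tau(h)$ for all $h\in H_n$, $n\geq1$. We do not require $\tau(1)=1$. We say that $\tau$ *has weights on $H_n$* if $\tau|_{H_n}=\sum_L w_L\chi_L$, where $\chi_L$ runs over the characters of the simple $H_n$-modules. Equivalently, $\tau$ kills the Jacobson radical $J(H_n)$. Equivalently again, the quotient of $H_n$ by the radical of the form $\tau(hh')$ is semisimple.

Put $t_1=X_1$ and $t_{n+1}=T_nt_nT_n^{-1}$. Let $R=K[y_1,\dots,y_{r-1}]$, and let $R_{\le d}$ be the space of polynomials of degree at most $d$. Lambropoulou [L, Theorem 6] constructed a trace $\operatorname{Tr}:H_\infty\to R$ with

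$$\operatorname{Tr}(1)=1,\qquad \operatorname{Tr}(hT_n)=z\operatorname{Tr}(h),\qquad \operatorname{Tr}(ht_{n+1}^k)=y_k\operatorname{Tr}(h)\qquad(h\in H_n,\ 0<k<r).$$

Every Markov trace equals $\Lambda\circ\operatorname{Tr}$ for a unique linear form $\Lambda$ on $R$. This is due to [GL] in type B, and we prove it in general in Lemma 2. We call the trace *multiplicative* if $\Lambda$ is evaluation at a point.

### 1.2 Previous results

Orellana [O1] found the weights in semisimple type B for the multiplicative traces with

$$z=\frac{q^m(1-q)}{1-q^m},\qquad y_1=\frac{(Qq^{r_2}+1)(1-q^{r_1})}{1-q^m}-1,\qquad m=r_1+r_2. \tag{1}$$

Iancu [I] treated arbitrary $z$ and $y_1$. Geck, Iancu and Malle [GIM] found the weights of Lambropoulou's traces on all semisimple cyclotomic Hecke algebras. Other formulas and constructions appear in [Ru, OR, OP, TZ].

At non-semisimple parameters the generic formulas have poles, and weights need not exist. Wenzl [W] treated type A at roots of unity; the positive Markov traces in type A were classified by Ocneanu and Wenzl. Orellana [O2] constructed semisimple quotients and subfactors in type B for special parameters at roots of unity. Bowman, Norton and Simental [BNS] classified the unitary simple modules of cyclotomic Hecke algebras.

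To my knowledge, beyond type A there has been neither a criterion for the existence of weights nor a classification of the positive traces for $|q|=1$. We give both.

### 1.3 New results

Define

$$\gamma(x)=\kappa+\frac{x}{u-x},\qquad \omega(x,u)=\frac{(u-x)^2}{(u-qx)(u-q^{-1}x)},\qquad G(u)=\operatorname{Tr}\gamma(X_1)\in R_{\le1}\otimes K(u).$$

For $\mathbf a=(a_1,\dots,a_n)\in(K^\times)^n$ put

$$G_{\mathbf a}(u)=G(u)\prod_{i=1}^n\omega(a_i,u),\qquad w(\mathbf a)=\prod_{j=1}^n\frac1{a_j}\operatorname*{Res}_{u=a_j}G_{(a_1,\dots,a_{j-1})}(u)\in R_{\le n}. \tag{2}$$

For $a\in K^\times$ and $d\in\mathbb Z$, let $c_d(a)\in R_{\le1}$ be the coefficient of $(u-a)^{-d}$ in the Laurent expansion of $G$ at $a$. The following elements of $R$ are called *obstructions*.

| Obstruction | Range | Size |
|---|---|---|
| $c_d(a)$ | $d\ge2$ | $1$ |
| $c_1(a)\,c_0(qa)\cdots c_0(q^{k-1}a)\,c_1(q^ka)$ | $1\le k<\ell$ | $k+1$ |
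| $c_1(a)\,c_0(qa)\cdots c_0(q^{\ell-1}a)$ | $\ell<\infty$ | $\ell$ |

Only finitely many are nonzero. Let $I_n$ be the sum of the spaces $o\cdot R_{\le n-k}$ over all obstructions $o$ of size $k\le n$.

A module is *calibrated* if the $X_i$ act diagonalizably on it. An *eigensequence* is the sequence of eigenvalues of the $X_i$ on a common eigenvector.

**Theorem A.** *For every $n$ we have $\operatorname{Tr}(J(H_n))=I_n$. Hence a Markov trace $\Lambda\circ\operatorname{Tr}$ has weights on $H_n$ if and only if $\Lambda(I_n)=0$. In that case $w_L=0$ unless $L$ is calibrated, and for calibrated $L$*

$$w_L=\Lambda(w(\mathbf a))\qquad\text{for any eigensequence }\mathbf a\text{ of }L.$$

For a multiplicative trace we keep the notation $G$, $G_{\mathbf a}$, $w$ for the specializations. The possible $G$ are all rational functions with $fG$ polynomial, $G(\infty)=\kappa$ and $G(0)=\kappa-1$. Call $\mathbf a$ *legal* if each $a_j$ is a pole of $G_{(a_1,\dots,a_{j-1})}$.

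A *string* is a sequence $(a,qa,\dots,q^ka)$ with $k\ge0$. Its *size* is its number $\min(k+1,\ell)$ of distinct terms. Given $D:K^\times\to\mathbb Z\cup\{-\infty\}$, a string is *bad* if $\sum_{j=0}^kD(q^ja)\ge2$.

**Theorem B.** *Let $\tau$ be multiplicative, and let $D(a)$ be the order of the pole of $G$ at $a$ (negative at a zero).*

1. *$\tau$ has weights on $H_n$ if and only if there is no bad string of size at most $n$.*
2. *$\tau$ has weights on every $H_n$ if and only if the poles of $G$ are simple and, whenever $a$ and $q^ka$ are poles with $k\ge1$, $G$ vanishes at one of $qa,\dots,q^{k-1}a$. The case $q^k=1$ is included.*
3. *If $\tau$ has weights on $H_n$, the simple modules of nonzero weight correspond bijectively to the multisets of size $n$ that have a legal ordering. The dimension of the module is the number of legal orderings.*

In type B, $G=P/f$ with $P(u)=\kappa(u-Q)(u+1)+y_1u+Q$. The values $y_1=Q,-1$ give traces that factor through type A.

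**Corollary.** *In type B, let $y_1\ne Q,-1$. The multiplicative trace with parameters $z,y_1$ has weights on every $H_n$ exactly in the following cases:*

- *$\ell=\infty$ and $-Q\notin q^{\mathbb Z}$.*
- *$\ell=\infty$, $Q=-q^k$, and $P(-q^j)=0$ for some integer $j$ strictly between $0$ and $k$.*
- *$\ell<\infty$, (1) holds for some $1\le r_1,r_2<\ell$ with $q^{r_1+r_2}\ne1$, and either $-Q\notin q^{\mathbb Z}$, or $Q=-q^k$ with $r_1<k<\ell-r_2$.*

So at roots of unity Orellana's parameters are forced.

Now let $K=\mathbb C$ and $|q|=1$. Make $\hat H_\infty=\bigcup\hat H_n$ a $*$-algebra by declaring $X_1$ and the $T_i$ unitary. A *positive trace* is a trace with $\tau(1)=1$ and $\tau(h^*h)\ge0$ for all $h$.

For a finite set $S\subset\mathbb C^\times$ with $m=|S|$ and $q^m\ne1$, put

$$G^S(u)=\frac1{1-q^{-m}}\prod_{s\in S}\frac{u-q^{-1}s}{u-s}.$$

Since $G^S(\infty)-G^S(0)=1$, this defines a multiplicative Markov trace for $f=\prod_{s\in S}(u-s)$ and $\kappa=G^S(\infty)$. Let $\tau_S$ be its pullback to $\hat H_\infty$.

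**Theorem C.** *Let $|q|=1$ and $q\ne\pm1$.*

1. *If $q=e^{\pm2\pi i/\ell}$, the extremal positive traces on $\hat H_\infty$ are exactly the $\tau_S$, where $S$ is a nonempty proper subset of a coset of $q^{\mathbb Z}$ in the unit circle. They are pairwise distinct.*
2. *For all other $q$, the extremal positive traces are the one-dimensional unitary characters.*

Theorem C assumes neither the Markov property nor a polynomial relation on $X_1$. By Choquet's theorem, every positive trace is an integral of the listed ones.

**Sources of the methods.** Lemma 1 is a form of a known recursion for partial traces of Jucys–Murphy elements; compare [IO]. Lemma 3 is the usual intertwiner analysis of calibrated modules, due to Cherednik and Ram. The operation in Lemma 4 is Mozes's numbers game, studied with a cutoff in [GS]. Section 5 uses the spectral method of [OV], and its last step reproves a result of Wenzl [W].

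## 2. Preliminaries

Let $\mathcal L_n$ be the subalgebra generated by $X_1^{\pm1},\dots,X_n^{\pm1}$. We use the following standard facts. The algebra is spanned by the $T_v\mathcal L_n$, $v\in\mathfrak S_n$. Symmetric polynomials in $X_1,\dots,X_n$ are central. The element $X_{n+1}$ commutes with $H_n$. Finally, for a Laurent polynomial $g$,

$$gT_i-T_i\,(s_ig)=T_i\,g-(s_ig)\,T_i=\epsilon X_{i+1}\frac{g-s_ig}{X_{i+1}-X_i}, \tag{3}$$

where $s_i$ exchanges the variables numbered $i$ and $i+1$. It follows that $\psi_i=T_i(X_{i+1}-X_i)-\epsilon X_{i+1}$ satisfies

$$\psi_i\,g=(s_ig)\,\psi_i,\qquad \psi_i^2=(qX_i-X_{i+1})(qX_{i+1}-X_i). \tag{4}$$

In a finite-dimensional quotient, $e(\mathbf a)\in\mathcal L_n$ denotes the idempotent of the joint generalized eigenvalue $\mathbf a$. It may be zero.

Put $\mathcal K_0=0$ and $\mathcal K_n=H_n(T_n-z)H_n$. Markov traces are exactly the traces that kill every $\mathcal K_n$. Each $T_v$ with $v\in\mathfrak S_{n+1}$ lies in $H_n$ or in $H_nT_nH_n$, so (3) gives

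$$H_{n+1}=\mathcal K_n+H_n[X_{n+1}]. \tag{5}$$

Let $\Pi_n=\prod_{i\le n}\omega(X_i,u)$. We expand rational functions in powers of $u^{-1}$ when convenient.

**Lemma 1.** *$\gamma(t_{n+1})\equiv\Pi_n^{-1}\gamma(X_{n+1})$ modulo $\mathcal K_n$. Consequently*

$$\operatorname{Tr}(h\,\gamma(X_{n+1}))=G(u)\operatorname{Tr}(h\,\Pi_n)\qquad(h\in H_n). \tag{6}$$

*Proof.* The case $n=0$ is trivial. For $n\ge1$ write $T=T_n$, $x=X_n$, $x'=X_{n+1}$, $A=(u-x)^{-1}$ and $B=(u-x')^{-1}$. By (3), $BT=TA+\epsilon x'AB$. Also $x'T^{-1}=q^{-1}Tx$. Hence

$$TAT^{-1}=B-q^{-1}\epsilon ABTx=B-q^{-1}\epsilon ATAx-q^{-1}\epsilon^2xA^2x'B.$$

Modulo $\mathcal K_n$ we may replace $T$ on the right by $z=\epsilon\kappa$. This gives $TAT^{-1}\equiv B-q^{-1}\epsilon^2xA^2\gamma(x')$. Since $\gamma(x)=\kappa-1+uA$, we get

$$T\gamma(x)T^{-1}\equiv(1-q^{-1}\epsilon^2uxA^2)\,\gamma(x')=\omega(x,u)^{-1}\gamma(x').$$

The element $T_n$ commutes with $H_{n-1}$, and $T_nT_{n-1}T_n^{-1}=T_{n-1}^{-1}T_nT_{n-1}$. So $T_n\mathcal K_{n-1}T_n^{-1}\subset\mathcal K_n$. Conjugating the congruence for $n-1$ by $T_n$ now proves it for $n$. To obtain (6), multiply by $h\Pi_n$ and apply $\operatorname{Tr}$. ∎

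Comparing coefficients gives $t_{n+1}^k\equiv\xi_{n,k}$ modulo $\mathcal K_n$. Here $\xi_{n,k}\in\mathcal L_{n+1}$ is monic of degree $k$ in $X_{n+1}$, with coefficients central in $H_n$.

**Lemma 2.** *Every Markov trace is $\Lambda\circ\operatorname{Tr}$ for a unique linear form $\Lambda$ on $R$.*

*Proof.* For a Markov trace $\tau$ and $h\in H_n$, put

$$(\partial_k\tau)(h)=\tau(ht_{n+1}^k)=\tau(h\xi_{n,k}).$$

This is independent of $n$, because $T_{n+1}$ commutes with $H_n$. It is a trace, because $\xi_{n,k}$ commutes with $H_n$. It is a Markov trace, because

$$(\partial_k\tau)(hT_n)=\tau(hT_{n+1}^{-1}T_nT_{n+1}t_{n+1}^k)=\tau(hT_nT_{n+1}T_n^{-1}t_{n+1}^k)=z(\partial_k\tau)(h).$$

Put $a=t_{n+1}^j$, $b=t_{n+1}^k$ and $T=T_{n+1}$. Then $T^{-1}aT-TaT^{-1}=q^{-1}\epsilon(Ta-aT)\in\mathcal K_{n+1}$. Therefore

$$(\partial_j\partial_k\tau)(h)=\tau(hT^{-1}aTb)=\tau(hTaT^{-1}b)=(\partial_j\tau)(bh)=(\partial_k\partial_j\tau)(h).$$

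So the Markov traces form an $R$-module, with $y_k$ acting as $\partial_k$.

By (5) and Lemma 1, $H_{n+1}=\mathcal K_n+\sum_{k<r}H_nt_{n+1}^k$. Induction on $n$, for all $\tau$ at once, gives $\tau(h)=(\operatorname{Tr}(h)\cdot\tau)(1)$. Take $\Lambda(\rho)=(\rho\cdot\tau)(1)$. It is unique because $\operatorname{Tr}$ is onto. ∎

**Lemma 3.** *Let $C$ be a quotient of $\hat H_n$ in which each $X_i$ is killed by a squarefree polynomial.*

1. *$e(\mathbf a)=0$ if $a_i=a_{i+1}$ for some $i$.*
2. *Each nonzero $e(\mathbf b)Ce(\mathbf a)$ is spanned by a single element $\psi_{i_1}\cdots\psi_{i_k}e(\mathbf a)$. Moreover $e(\mathbf a)Ce(\mathbf a)=Ke(\mathbf a)$.*
3. *Every trace $\tau$ on $C$, with values in any vector space, equals $\sum_L\tau(e(\mathbf a_L))\chi_L$. Here $L$ runs over the simple $C$-modules, and $\mathbf a_L$ is any eigensequence of $L$.*

*Proof.* For (1), multiply $X_{i+1}T_i-T_iX_i=\epsilon X_{i+1}$ by $e(\mathbf a)$ on both sides.

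Thus $\phi_i=\psi_i(X_{i+1}-X_i)^{-1}\in T_i+\mathcal L_n$ is defined. Choose a reduced word for each $v\in\mathfrak S_n$, and let $\phi_v$ be the corresponding product. By triangularity the $\phi_ve(\mathbf a)$ span $C$, and $\phi_ve(\mathbf a)=e(v\mathbf a)\phi_v$. If this element is nonzero, then by (1) no step of the word exchanges equal entries. So $v$ preserves the relative order of equal entries of $\mathbf a$, and is determined by $v\mathbf a$. This proves (2).

For $h\in J(C)$ we have $e(\mathbf a)he(\mathbf a)\in J(C)\cap Ke(\mathbf a)=0$. Hence $\tau(h)=\sum_{\mathbf a}\tau(e(\mathbf a)he(\mathbf a))=0$. By (2), each nonzero $e(\mathbf a)$ is primitive. It therefore has rank one on one simple module and kills the others. This proves (3). ∎

Let $D:K^\times\to\mathbb Z\cup\{-\infty\}$ with $D(b)=1$. *Firing $b$* replaces $D$ by $D-2\delta_b+\delta_{qb}+\delta_{q^{-1}b}$. This is the effect on pole orders of multiplying by $\omega(b,u)$.

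**Lemma 4.**

1. *A shortest bad string is either a single point, or has values $1,0,\dots,0,1$ and at most $\ell+1$ terms.*
2. *If $D$ has no bad string, this remains true after a firing.*

*Proof.* (1) Cut a shortest bad string into two nonempty parts. Each has sum at most $1$, so each has sum exactly $1$. This gives the values. The first point cannot recur in the interior, which gives the bound.

(2) Let $x_j=q^ja$. Firing $b$ changes the sum over $x_1,\dots,x_k$ by

$$\delta_b(x_0)-\delta_b(x_1)-\delta_b(x_k)+\delta_b(x_{k+1}).$$

For the string $(b)$ the new sum is $-1$. For any other string, modify each end as follows: delete the end term if it equals $b$, and adjoin the next outside term if that equals $b$. The new sum is the old sum over the modified string, so it is at most $1$. ∎

## 3. Proof of Theorem A

Let $N_n$ be the nilradical of the commutative algebra $\mathcal L_n\subset H_n$, and put $V_n=\operatorname{Tr}(N_n)$. Since $y_k\operatorname{Tr}(h)=\operatorname{Tr}(h\xi_{n,k})$ for $h\in H_n$, we have

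$$R_{\le1}V_n\subset V_{n+1}. \tag{7}$$

Congruences of rational functions modulo $V_n$ are understood modulo $V_n\otimes K(u)$.

### Step 1. Traces of the idempotents

Take $h=e(\mathbf a)$ in (6), with $\mathbf a$ of length $n$. Discarding nilpotent parts and using (7), we get

$$\operatorname{Tr}(e(\mathbf a))\,G_{\mathbf a}(u)\equiv\sum_b\operatorname{Tr}(e(\mathbf a,b))\,\gamma(b)\pmod{V_{n+1}}.$$

The function $\gamma(b)$ has a simple pole at $u=b$ with residue $b$. By induction on $n$,

$$\operatorname{Tr}(e(\mathbf a))\equiv w(\mathbf a)\pmod{V_n}, \tag{8}$$

$$w(\mathbf a)G_{\mathbf a}\text{ has at most simple poles modulo }V_{n+1}. \tag{9}$$

Now $w(\mathbf a,b)\in R_{\le1}w(\mathbf a)$, and $\omega(b,u)$ has a double zero at $b$. So $w(\mathbf a,b)G_{(\mathbf a,b)}$ is regular at $b$ modulo $V_{n+2}$. Hence

$$\operatorname{Tr}(e(\mathbf a,b,b))\in V_{n+2}. \tag{10}$$

### Step 2. $I_n\subset V_n$

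By (7), it suffices to show that an obstruction of size $k$ lies in $V_k$. For size $1$ this is (9) with $\mathbf a$ empty.

Let $\mathbf a_k=(a,qa,\dots,q^{k-1}a)$ and $w_k=w(\mathbf a_k)$. Then $w_1=a^{-1}c_1(a)$, and

$$G_{\mathbf a_k}=G\rho_k,\qquad \rho_k=\frac{(u-a)(u-q^{k-1}a)}{(u-q^{-1}a)(u-q^ka)}.$$

By (7) and (9), both $w_kG$ and $w_kG\rho_k$ have at most simple poles modulo $V_{k+1}$.

If $1\le k<\ell-1$, then $\rho_k$ has a pole of order exactly one at $q^ka$. So $w_kc_1(q^ka)\in V_{k+1}$. Moreover, modulo $V_{k+1}$, $w_{k+1}$ is a nonzero scalar times $w_kc_0(q^ka)$.

If $k=\ell-1$, the pole has order exactly two. So both $w_kc_1(q^ka)$ and $w_kc_0(q^ka)$ lie in $V_\ell$.

By induction, for $k<\ell$ the element $w_k$ is congruent modulo $V_k$ to a nonzero scalar times $c_1(a)c_0(qa)\cdots c_0(q^{k-1}a)$. This accounts for all obstructions.

### Step 3. $V_n\subset I_n$

For a polynomial $g$ we claim that

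$$\operatorname{Tr}(e(\mathbf a)g(X))=\operatorname*{Res}_{u_n=a_n}\cdots\operatorname*{Res}_{u_1=a_1}\ g(u_1,\dots,u_n)\prod_i\frac{G(u_i)}{u_i}\prod_{i<j}\omega(u_i,u_j). \tag{11}$$

The residue in $u_1$ is taken first, with the later variables treated as indeterminates.

Both sides depend only on a finite Taylor expansion of $g$ at $\mathbf a$. So once (11) holds in some rank, it also holds there for rational $g$ regular at $\mathbf a$, over any extension field. Next, $\operatorname{Res}_{u=a}u^{k-1}\gamma(X_n)$ equals $X_n^k$ times the generalized eigenprojection of $X_n$ for $a\neq0$. Hence (11) follows from (6) by induction on $n$.

The space $N_n$ is spanned by the $e(\mathbf a)g(X)$ with $g(\mathbf a)=0$. For such $g$, expand each $G(u_i)$ in (11) at $a_i$. Only finitely many terms contribute. Each has the form $\lambda\prod_ic_{d_i}(a_i)$, where

$$\lambda=\operatorname*{Res}_{u_n=a_n}\cdots\operatorname*{Res}_{u_1=a_1}\ g\prod_i\frac{(u_i-a_i)^{-d_i}}{u_i}\prod_{i<j}\omega(u_i,u_j)\in K.$$

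Fix one term and put $D(x)=\max\{d_i:a_i=x\}$, with $\max\emptyset=-\infty$.

Suppose $D$ has a bad string. By Lemma 4(1), some of the $n$ factors $c_{d_i}(a_i)$ form an obstruction. The number of these factors is its size, so the term lies in $I_n$.

Suppose $D$ has no bad string. We show that $\lambda=0$. Assume inductively that $a_1,\dots,a_{j-1}$ can be fired in turn, producing $D'$, and that the first $j-1$ residues were taken at poles of order at most one. Up to a scalar, these residues just substitute $u_i=a_i$ for $i<j$ in the remaining factors. The next pole therefore has order at most $D'(a_j)$, and $D'(a_j)\le1$ by Lemma 4(2). If there is no pole, $\lambda=0$. Otherwise $D'(a_j)=1$ and the induction continues. If it reaches the end, $\lambda$ is a multiple of $g(\mathbf a)=0$.

Thus $V_n=I_n$.

### Step 4. $\operatorname{Tr}(H_nN_n)\subset V_n$

This is clear for $n\le1$. Assume it for some $n\ge1$. Then $\operatorname{Tr}$ modulo $V_n$ factors through $C_n=H_n/H_nN_nH_n$, and Lemma 3 applies to $C_n$.

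Given $h\in H_n$, Lemma 3(2) provides $h^\circ\in\mathcal L_n$ with the same image in $C_n$ as $\sum_{\mathbf a}e(\mathbf a)he(\mathbf a)$. Then $\operatorname{Tr}(hg)\equiv\operatorname{Tr}(h^\circ g)$ modulo $V_n$ for all $g\in\mathcal L_n$. By (6) and (7),

$$\operatorname{Tr}(hg)\equiv\operatorname{Tr}(h^\circ g)\pmod{V_{n+1}}\qquad\text{for all }g\in\mathcal L_{n+1}. \tag{12}$$

In particular $\operatorname{Tr}(H_nN_{n+1})\subset V_{n+1}$.

Let $p$ be a squarefree polynomial vanishing at all eigenvalues of $X_1,\dots,X_{n+1}$. The $p(X_i)$ generate the ideal $N_{n+1}$ of $\mathcal L_{n+1}$. By (5), it remains to show that $\operatorname{Tr}(\mathcal K_np(X_i))\subset V_{n+1}$.

For $i\le n$ this trace is zero. For $i=n+1$, the element $p(X_{n+1})$ commutes with $H_n$, so we need only consider $\operatorname{Tr}(hT_np(X_{n+1}))$ with $h\in H_n$. By (3),

$$T_np(X_{n+1})=p(X_n)T_n+g,\qquad g=\epsilon X_{n+1}\frac{p(X_{n+1})-p(X_n)}{X_{n+1}-X_n}.$$

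The first summand contributes $z\operatorname{Tr}(hp(X_n))\in V_{n+1}$. The polynomial $g$ vanishes at every joint eigenvalue $\mathbf a$ with $a_n\ne a_{n+1}$. So modulo $N_{n+1}$, $h^\circ g$ is a combination of idempotents $e(\mathbf a)$ with $a_n=a_{n+1}$. By (10) and (12), $\operatorname{Tr}(hg)\in V_{n+1}$. This completes the induction.

### Conclusion

The simple $C_n$-modules are the calibrated simple $H_n$-modules. Step 4, Lemma 3(3) and (8) give

$$\operatorname{Tr}|_{H_n}\equiv\sum_{L\text{ calibrated}}w(\mathbf a_L)\,\chi_L\pmod{I_n}.$$

This proves the weight formula and the inclusion $\operatorname{Tr}(J(H_n))\subset I_n$.

Conversely, $\operatorname{Tr}$ modulo $\operatorname{Tr}(J(H_n))$ is a trace on a product of matrix algebras, so it kills nilpotent elements. Hence $I_n=V_n\subset\operatorname{Tr}(J(H_n))$. ∎

## 4. Multiplicative traces

A *swap* is the exchange of adjacent entries $a_i,a_{i+1}$ of a sequence, where $a_{i+1}\ne q^{\pm1}a_i$. By (4), the eigensequences of any module are stable under swaps.

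**Proof of Theorem B.** By Theorem A, $\tau$ has weights on $H_n$ exactly when all specialized obstructions of size at most $n$ vanish. A nonzero obstruction gives a bad string of the same size; for the third kind, take $(a,\dots,q^\ell a)$. Conversely, a shortest bad string has minimal size, and by Lemma 4(1) it gives a nonzero obstruction of that size. This proves (1). Part (2) follows from (1) and Lemma 4(1).

For (3), induction using (9) shows that every pole met along a legal sequence of length $n$ is simple. So $w(\mathbf a)\ne0$ exactly when $\mathbf a$ is legal. By (8) and Lemma 3, each legal sequence occurs with multiplicity one in exactly one calibrated simple module. The eigensequences of that module are legal and are rearrangements of each other.

It remains to connect two legal orderings $\mathbf a,\mathbf b$ of one multiset by swaps. Suppose they agree before position $j$. Let $k\ge j$ be minimal with $a_k=b_j$. The point $b_j$ is a pole of $G_{(a_1,\dots,a_{j-1})}$. If one of $a_j,\dots,a_{k-1}$ were $q^{\pm1}b_j$, it would be a multiple pole of $G_{(a_1,\dots,a_{k-1})}$, which is impossible. So swaps move $a_k$ to position $j$, and we continue by induction. ∎

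**Proof of the Corollary.** We have $P(Q)=Q(y_1+1)\ne0$ and $P(-1)=Q-y_1\ne0$. So $Q=-1$ gives a double pole, and otherwise $G$ has exactly the two simple poles $Q$ and $-1$. For $\ell=\infty$, apply Theorem B(2) directly.

For $\ell<\infty$, Theorem B(2) says that $P$ has two distinct roots $Qq^{-r_1}$ and $-q^{-r_2}$, with $r_1,r_2$ in the stated ranges. Equivalently,

$$P=\kappa(u-Qq^{-r_1})(u+q^{-r_2}).$$

Comparing coefficients gives $\kappa(1-q^{-m})=1$ and (1). ∎

**The traces $\tau_S$.** The pole order of $G^S$ at $x$ is $1_S(x)-1_S(qx)$. Sums over strings telescope, so $\tau_S$ has weights in every rank.

View $S$ as a configuration of particles. The poles of $G^S$ are the $s\in S$ with $qs\notin S$. For such $s$ we have $G^S\omega(s,u)=G^{S'}$, where $S'$ is obtained by moving the particle from $s$ to $qs$. So legal sequences are sequences of such moves. The factor that this move contributes to (2) is

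$$\frac{1-q}{1-q^m}\prod_{s'\in S\setminus\{s\}}\frac{qs-s'}{s-s'}. \tag{13}$$

If the particles start at $x_1,\dots,x_m$ and make $\nu_1,\dots,\nu_m$ moves, the product telescopes:

$$w(\mathbf a)=\Big(\frac{1-q}{1-q^m}\Big)^n\prod_{i<j}\frac{q^{\nu_i}x_i-q^{\nu_j}x_j}{x_i-x_j}.$$

For $S=\{Qq^{1-i}\}_{1\le i\le r_1}\cup\{-q^{1-j}\}_{1\le j\le r_2}$ and $\nu=(\alpha,\beta)$, this is Orellana's formula for $W_{(\alpha,\beta)}(q,Q)$.

## 5. Proof of Theorem C

By complex conjugation we may assume $q=e^{i\theta}$ with $0<\theta<\pi$. From (3) one finds $\psi_i^*=(qX_iX_{i+1})^{-1}\psi_i$. Hence, by (4),

$$\psi_i^*\psi_i=|X_i-X_{i+1}|^2-|q-1|^2. \tag{14}$$

Let $\Sigma$ be the set of infinite eigensequences occurring in unitary representations of $\hat H_\infty$. It contains the joint spectrum of $X_1,X_2,\dots$ in every unitary representation. Indeed, a character of the C\*-algebra generated by the $X_i$ extends to a state on the C\*-algebra of the representation, and the GNS vector of this state is a common eigenvector.

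**Lemma 5.** *Let $\mathbf a\in\Sigma$. Then $|a_i-a_{i+1}|\ge|q-1|$ for all $i$. Between two occurrences of a value $a$, both $qa$ and $q^{-1}a$ occur.*

*Proof.* The inequality is (14). For the second claim, take a counterexample with the two occurrences as close as possible. Between them $a$ does not occur, and one of $q^{\pm1}a$ is absent. The other occurs at most once, by minimality.

Swaps then produce consecutive entries $(a,a)$ or $(a,q^{\pm1}a,a)$. The first contradicts the inequality. In the second case, (14) shows that two consecutive intertwiners $\psi_i,\psi_{i+1}$ kill the eigenvector. So $T_i$ and $T_{i+1}$ act on it by $q$ and $-1$, in some order. The braid relation gives $-q^2=q$, contrary to $q\ne-1$. ∎

We refer to the second claim as *alternation*. We also recall that an extremal positive trace extends to a faithful normal trace on the factor generated by its GNS representation.

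In Steps 1–3, let $\theta=2\pi/\ell$. In Steps 1 and 2, $S$ is as in Theorem C(1), $s\in S$, and

$$C=\hat H_n/(X_i^\ell-s^\ell:\ i\le n).$$

This is a $*$-algebra in which the $e(\mathbf a)$ are self-adjoint.

### Step 1. $\tau_S$ is positive

Consider a move from $s$, and write $s=q^ks'$ for each other particle $s'$. We may take $1\le k\le\ell-2$. Then (13) equals

$$\frac{\sin(\pi/\ell)}{\sin(m\pi/\ell)}\prod_{s'}\frac{\sin((k+1)\pi/\ell)}{\sin(k\pi/\ell)}>0.$$

So $\tau_S(e(\mathbf a))=w(\mathbf a)$ is positive for legal $\mathbf a$, and zero otherwise.

By Theorems A and B, $\tau_S$ factors through $C$. For $h\in C$ put $h_{\mathbf{ba}}=e(\mathbf b)he(\mathbf a)$. Then $\tau_S(h^*h)=\sum\tau_S(h_{\mathbf{ba}}^*h_{\mathbf{ba}})$. Distinct points of a coset are at distance at least $|q-1|$. So by Lemma 3 and (14), each $h_{\mathbf{ba}}^*h_{\mathbf{ba}}$ is a nonnegative multiple of $e(\mathbf a)$. Thus $\tau_S$ is positive.

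### Step 2. Uniqueness

*Suppose a positive trace $\tau$ factors through $C$ for every $n$, and $\tau(e(\mathbf a))=0$ unless $\mathbf a$ is legal for $S$. Then $\tau=\tau_S$.*

The numbers (13) are the transition probabilities of a Markov chain $M$ on the $m$-element subsets of the coset. The probability of the path $\mathbf a$ from $S$ is $w(\mathbf a)$.

This chain is irreducible. Any move can be continued until each particle has moved exactly once, which rotates the configuration. So every move lies on a cycle. Also, any configuration leads to an arc, by keeping one particle fixed and packing the others behind it. All arcs are rotations of one another.

Consider a legal sequence of length $n$ ending at $S'$, and let $\mu_x$ be the multiplicity of $x$ in it. Then $\mu_{q^{-1}x}-\mu_x=1_{S'}(x)-1_S(x)$ and $\sum\mu_x=n$. So $n$ and $S'$ determine the multiset, and hence the sequence up to swaps, by Section 4. Swaps preserve $\tau(e(\mathbf a))$, by (4) and the identity

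$$\tau(\psi_i^2e(\mathbf a))=\tau(\psi_ie(\mathbf a)\psi_i)=\tau(\psi_i^2e(s_i\mathbf a)).$$

The same holds for $\tau_S$. Therefore $g_n(S')=\tau(e(\mathbf a))/w(\mathbf a)$ is well defined on the states reachable at time $n$. It satisfies $g_n\ge0$, $g_0(S)=1$ and $g_n=M^kg_{n+k}$.

By the convergence theorem for finite irreducible chains, the nonzero numbers $M^n(S,S')$ are bounded away from $0$. So the $g_n$ are uniformly bounded. Two states $S',S''$ reachable at the same time lie in the same cyclic class, so $M^k(S',\cdot)-M^k(S'',\cdot)\to0$. Hence each $g_n$ is constant, and so equals $1$. By Lemma 3(3), $\tau=\tau_S$.

A positive trace dominated by a multiple of $\tau_S$ satisfies the hypotheses of this step. So $\tau_S$ is extremal. The $\tau_S$ are distinct, because the pole orders of $G^S$ determine $S$.

### Step 3. There are no other extremal traces

Let $\mathbf a\in\Sigma$. The entries in a given coset of $q^{\mathbb Z}$ can be swapped past all entries outside it. So any two entries from different cosets can be made adjacent, and they are at distance at least $|q-1|$. Hence only finitely many cosets occur, and some value occurs infinitely often.

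By alternation, the whole coset of that value occurs. Every point of the circle is at distance less than $|q-1|$ from this coset. So the set of values of $\mathbf a$ is exactly one coset.

Let $\Omega\supset\Sigma$ be the Borel set of all sequences whose set of values is one coset. For $\mathbf a\in\Omega$ define

$$S(\mathbf a)=\{x:\ \text{the first occurrence of }x\text{ precedes that of }q^{-1}x\}.$$

This set contains $a_1$ but not $qa_1$, and it is unchanged by swaps. The move $x$ empties the site $x$, and the move $q^{-1}x$ fills it. So alternation shows that each $\mathbf a\in\Sigma$ is legal for $S(\mathbf a)$.

Now let $\tau$ be extremal, and work in its GNS representation. The relation $\psi_iF=(s_iF)\psi_i$ extends from Laurent polynomials to bounded Borel functions $F$ of $X_1,X_2,\dots$.

Let $F$ be a bounded Borel function of $S(\mathbf a)$, extended by zero outside $\Omega$. Then $F-s_iF$ vanishes except where $a_{i+1}=q^{\pm1}a_i$. By (14), $\psi_i(F-s_iF)=0$, so $F$ commutes with $\psi_i$. By Lemma 5, $X_{i+1}-X_i$ is invertible, so $F$ commutes with $T_i$. Thus $F$ is central in a factor, and hence scalar.

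It follows that $S(\mathbf a)$ equals a fixed set $S$ almost everywhere for the joint spectral measure. So $\tau$ satisfies the hypotheses of Step 2, and $\tau=\tau_S$. This proves part (1).

### Step 4. The case $2\pi/\theta\notin\mathbb Z$

It suffices to show that $T_1=T_2$ in every unitary representation. Then all $T_i$ coincide and commute with $X_1$, so every factor representation is scalar.

To prove $T_1=T_2$ we may replace $X_1$ by $1$. We then consider only eigensequences of representations with $X_1=1$. They begin with $1$ and are stable under swaps. The first occurrence of a value $a\ne1$ must be preceded by $qa$ or $q^{-1}a$, since otherwise it could be swapped to the front. So the values in each initial segment form an interval $\{q^{-j},\dots,q^k\}$.

Put $d=\lfloor2\pi/\theta\rfloor\ge2$. Then $|q^d-1|<|q-1|$, and $\ell\ge4\pi/\theta>2d$.

Suppose an eigensequence begins with $(1,q^{\pm1},q^{\mp1})$. It takes at least $d+1$ values. Otherwise some value recurs infinitely often, and alternation forces all of $q^{\mathbb Z}$ to occur. So some initial segment has $j+k=d$ with $j,k\ge1$.

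In this segment, the first $q^i$ with $i\ge1$ is preceded by no $q^{i+1}$. By alternation, it is preceded by exactly one $q^{i-1}$. The symmetric statement holds for negative exponents. So swaps bring the first occurrences to the front in the order

$$1,\ q,\ \dots,\ q^{k-1},\ q^{-1},\ \dots,\ q^{-j},\ q^k.$$

The last two entries are at distance $|q^d-1|<|q-1|$, contradicting Lemma 5.

By Lemma 5 the first three entries are distinct. So every point of the joint spectrum begins with $(1,q,q^2)$ or $(1,q^{-1},q^{-2})$. Then $\psi_1=\psi_2=0$ by (14), and

$$T_1=\frac{\epsilon X_2}{X_2-X_1}=\frac{\epsilon X_3}{X_3-X_2}=T_2.$$

This proves part (2). ∎

**Consequence for type B.** In the GNS representation of $\tau_S$, the spectrum of $X_1$ is the set of poles of $G^S$. These are the front ends of the maximal arcs of $S$. Let $|Q|=|q|=1$ and $q\ne\pm1$. Then the type B algebra $H_\infty(q,Q)$ has an extremal positive trace with $X_1$ non-scalar if and only if

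$$q=e^{\pm2\pi i/\ell}\qquad\text{and}\qquad Q=-q^k\ \text{ with }\ 2\le k\le\ell-2.$$

In that case there are exactly $(k-1)(\ell-k-1)$ such traces. They are Orellana's traces (1) with $1\le r_1<k$ and $1\le r_2<\ell-k$.
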